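# A short proof of the Gitler–Reyes–Villarreal criterion for reduced associated graded rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an unmixed square-free monomial ideal, generated in one degree, whose covering polyhedron is integral. Gitler, Reyes and Villarreal proved that $\operatorname{gr}_I(R)$ is reduced if and only if every ideal obtained from $I$ by deleting one variable is normal. We prove this from linear programming duality, using one inequality and one induction. The argument needs no hypothesis on degrees, and it shows that restrictions to $\dim R/I$ variables suffice. This number is best possible.

## 1. Introduction

Let $R=K[x_1,\dots,x_n]$, where $K$ is a field. Let $I$ be a nonzero proper square-free monomial ideal with minimal generators $x^{v_1},\dots,x^{v_q}$. The supports $S_j\subseteq[n]$ of the vectors $v_j$ are the *edges*. A *cover* is a subset of $[n]$ that meets every edge. Minimal covers correspond to minimal primes of $I$, so $I$ is *unmixed of height $g$* when all minimal covers have $g$ elements.

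Let $A$ be the matrix with columns $v_j$. The *covering polyhedron* is
$$Q=\{u\in\mathbb R_+^n:\ \langle u,v_j\rangle\ge 1\text{ for all }j\}.$$
It is *integral* if its vertex set $V$ lies in $\mathbb Z^n$.

An ideal is *normal* if all its powers are integrally closed. Put $\operatorname{gr}_I(R)=\bigoplus_{k\ge0}I^k/I^{k+1}$, and for $Y\subseteq[n]$ put $I_Y=I\cap K[x_i:i\in Y]$.

**Theorem 1.** *Suppose that $I$ is unmixed of height $g$ and that $Q$ is integral. The following are equivalent.*

- (i) *$\operatorname{gr}_I(R)$ is reduced.*
- (ii) *$I_Y$ is normal whenever $|Y|=n-1$.*
- (iii) *$I_Y$ is normal whenever $|Y|=n-g$.*

For ideals generated in one degree, (i)⇔(ii) is Theorem 5.10 of Gitler, Reyes and Villarreal [GRV]. That paper does not label a main theorem, and we take this concluding result as its main one. Section 4 gives short proofs of the three other theorems proved in [GRV], and of the equivalence quoted there as Theorem 4.6.

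### Previous proofs

The proof in [GRV] has five stages.

1. It determines the facets of the Rees cone and the minimal primes of $IR[It]$ (3.1, 3.6, 3.13).
2. It finds a cover meeting every edge exactly once (5.6). Induction over minors then partitions the variables into covers (3.20, 5.8).
3. It applies this to the blocker, the family of minimal covers, to obtain the König property (5.9). This uses a form of Lehman's theorem that integrality passes to the blocker (3.16).
4. It deduces that $R[It]$ is normal (4.31).
5. It passes from normality to reducedness by results of [EVY, GVV, HSV] (4.6).

Dupont and Villarreal [DV, Lemma 2.1] gave a simple combinatorial proof of Lemma 5.6, based on Lehman's theorem. The shortest route I know in the literature applies their lemma to the blocker, which gives an edge meeting every minimal cover exactly once. It then uses [GRV, Proposition 4.33]. This route still needs Lehman's theorem, the inequalities of the Rees cone, and stage 5.

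Related criteria involving such an edge are proved through associated primes by Hà and Morey [HM, Corollary 3.11] and by Sayedsadeghi, Nasernejad and Qureshi [SNQ, Theorem 3.7]. A version of Theorem 5.10 without the degree hypothesis is mentioned in [HM, Remark 3.13], with credit to Villarreal.

### What is new

We fix one optimal fractional packing for the all-ones vector. Its edges can be subtracted from any exponent vector until $g$ coordinates vanish, and this is the whole proof. It uses no blocker, Rees cone, König property or associated primes of powers, and none of the results in the five stages. Condition (iii) comes at no extra cost and is, to my knowledge, new.

The ingredients are familiar. The translation of powers and integral closures into packing numbers appears in [HT, §1], and we reprove what we need. Subtracting an edge that meets every minimal cover once is the idea of [GRV, Proposition 4.33] and [HM]. The equality case of (3) below is complementary slackness, as used for example in [ACS, Remark 2.2].

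The proof of Theorem 1 uses only two textbook facts:

- linear programming duality, in the form (1) below [S, Chapters 7–8];
- the integral closure of a monomial ideal $J$ is spanned by the monomials $x^a$ such that $x^{ma}\in J^m$ for some $m\ge1$ [HH, Theorem 1.4.2].

## 2. Translating the definitions

Write $|y|$ for the sum of the coordinates of a vector $y$, and $\mathbf 1=(1,\dots,1)$. For $a\in\mathbb N^n$ put
$$\nu(a)=\max\{k:x^a\in I^k\}=\max\{|y|:y\in\mathbb N^q,\ Ay\le a\}.$$
For $a\in\mathbb R_+^n$, linear programming duality gives
$$\tau(a):=\min_{u\in V}\langle a,u\rangle=\max\{|y|:y\in\mathbb R_+^q,\ Ay\le a\}.\tag{1}$$
If $a\in\mathbb N^n$, the maximum is attained at a rational $y$. Clearing denominators gives
$$\tau(a)=\max_{m\ge1}\frac{\nu(ma)}{m}\ \ge\ \nu(a).\tag{2}$$

**Lemma 2.**

- (R) *$\operatorname{gr}_I(R)$ is reduced if and only if $\nu=\tau$ on $\mathbb N^n$.*
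- (N) *$I_Y$ is normal if and only if $\nu(a)=\lfloor\tau(a)\rfloor$ for all $a\in\mathbb N^n$ supported in $Y$.*
- (V) *Every integral vertex of $Q$ is the indicator vector of a minimal cover.*

*Proof.* (R) The ring $\operatorname{gr}_I(R)$ is $\mathbb N^n$-graded. Its component of degree $a$ is spanned by the nonzero class $[x^a]\in I^{\nu(a)}/I^{\nu(a)+1}$. The lexicographically leading term of a nilpotent element is nilpotent, so the ring is reduced exactly when no $[x^a]$ is nilpotent. Since $[x^a]^m=0$ means $\nu(ma)>m\nu(a)$, the claim follows from (2).

(N) Let $a$ be supported in $Y$. Any generator of $I$ dividing a power of $x^a$ lies in $I_Y$. So $x^a\in I_Y^k$ means $\nu(a)\ge k$. Likewise $x^a\in\overline{I_Y^k}$ means $\nu(ma)\ge mk$ for some $m$, that is, $\tau(a)\ge k$.

(V) An integral point $u\in Q$ satisfies $u\ge w$ for the indicator vector $w$ of some minimal cover. It is the midpoint of $w$ and $2u-w$, which both lie in $Q$. If $u$ is a vertex, then $u=w$. ∎

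## 3. Proof of Theorem 1

Since $Q$ is integral, $\tau$ takes integer values on $\mathbb N^n$. By Lemma 2, each of the three conditions says that $\nu(a)=\tau(a)$ on a certain subset of $\mathbb N^n$:

- (i) for all $a$;
- (ii) for all $a$ with at least one zero coordinate;
- (iii) for all $a$ with at least $g$ zero coordinates.

Thus (i)⇒(ii)⇒(iii). Now assume (iii).

Every $u\in V$ is the indicator vector of a cover of size $g$, so $\tau(\mathbf 1)=g$. By (1) there is $y\ge0$ with $Ay\le\mathbf 1$ and $|y|=g$. Call the edge $S_j$ *used* if $y_j>0$. If a set $Z\subseteq[n]$ meets every used edge, then
$$g=\sum_j y_j\ \le\ \sum_j y_j\,|S_j\cap Z|\ =\ \sum_{i\in Z}(Ay)_i\ \le\ |Z|.\tag{3}$$
Hence a set with fewer than $g$ elements misses some used edge. Also, a cover of size $g$ gives equality in (3), so it meets each used edge exactly once. Therefore
$$\langle v_j,u\rangle=1\qquad\text{for every used edge }S_j\text{ and every }u\in V.\tag{4}$$

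We prove $\nu(a)=\tau(a)$ by induction on $|a|$. If $a$ has at least $g$ zero coordinates, this is (iii). Otherwise some used edge $S_j$ misses all the zero coordinates of $a$. Then $a-v_j\in\mathbb N^n$, because $v_j$ is a $0$–$1$ vector. By the induction hypothesis and (4),
$$\nu(a)\ \ge\ \nu(a-v_j)+1\ =\ \tau(a-v_j)+1\ =\ \tau(a).$$
The reverse inequality is (2). This proves (i). ∎

## 4. The other theorems of [GRV]

This section is not needed for Theorem 1. Here $I$ need not be unmixed and $Q$ need not be integral.

Write $a(C)=\sum_{i\in C}a_i$, and let $\sigma(a)$ be the minimum of $a(C)$ over all covers $C$. The symbolic power $I^{(k)}$ is the intersection of the $k$-th powers of the minimal primes of $I$. Thus $x^a\in I^{(k)}$ exactly when $\sigma(a)\ge k$. We have $\nu\le\tau\le\sigma$. Recall that $I$ is normal exactly when its Rees algebra $R[It]$ is normal.

For $u\in V$, let $a_u\in\mathbb N^n$ be the sum of the normals $e_i$ and $v_j$ of those defining inequalities of $Q$ that are tight at $u$. Then $u$ is the unique minimizer of $\langle a_u,\cdot\rangle$ on $Q$.

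### The Ehrhart criterion

Let $P=\operatorname{conv}(v_1,\dots,v_q)$. In [GRV] the two hypotheses below are written $\overline{R[It]}=R_s(I)$ and $K[Ft]=A(P)$. As there, we take a minimal generator, but no case analysis on faces is needed.

**Theorem 3** ([GRV, Theorem 4.1]). *Suppose that, for every $k\ge1$, we have $\overline{I^k}=I^{(k)}$ and each lattice point of $kP$ is a sum of $k$ of the $v_j$, with repetition allowed. Then $I$ is normal.*

*Proof.* Let $x^a$ be a minimal generator of $\overline{I^k}$. Since $\tau(a)\ge k$, (1) gives a point $p\in kP$ with $p\le a$. Suppose $a_i>p_i$. Then every cover $C$ containing $i$ has $a(C)>p(C)\ge k$, hence $a(C)\ge k+1$. So $x^a/x_i\in I^{(k)}=\overline{I^k}$, contradicting minimality. Thus $a=p\in kP$, and $x^a\in I^k$. ∎

### The Rees cone

Let $D\subseteq\mathbb R^{n+1}$ be the cone generated by the vectors $(e_i,0)$ and $(v_j,1)$. It is full-dimensional, so its irredundant description by inequalities is unique up to scaling.

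**Theorem 4** ([GRV, Theorem 3.1]). *The inner facet normals of $D$ with last coordinate $-1$ are exactly the vectors $(u,-1)$ with $u\in V$. All other facets lie in coordinate hyperplanes.*

*Proof.* A point $(a,b)$ lies in $D$ exactly when $a\ge Ay$ and $b=|y|$ for some $y\ge0$. By (1),
$$D=\{(a,b):\ a\ge0,\ b\ge0,\ b\le\langle a,u\rangle\text{ for all }u\in V\}.\tag{5}$$
The inequality belonging to $u$ cannot be omitted: for small $\varepsilon>0$, it is the only one violated by $(a_u,\langle a_u,u\rangle+\varepsilon)$. ∎

### Max-flow min-cut

The system defining $Q$ is *totally dual integral* if the maximum in (1) has an integral optimizer for every $a\in\mathbb N^n$. It has the *max-flow min-cut property* if the minimum does too.

**Theorem 5** ([EVY, GVV, HSV]; quoted as [GRV, Theorem 4.6]). *The following are equivalent.*

- (i) *$\operatorname{gr}_I(R)$ is reduced.*
- (ii) *$I$ is normal and $Q$ is integral.*
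- (iii) *$I^k=I^{(k)}$ for all $k\ge1$.*
- (iv) *The system defining $Q$ is totally dual integral.*
- (v) *The max-flow min-cut property holds.*

*Proof.* Conditions (i) and (iv) both say that $\nu=\tau$. Conditions (iii) and (v) both say that $\nu=\sigma$, which implies $\nu=\tau$. Under (ii), Lemma 2 gives $\tau=\sigma$ and $\nu=\lfloor\tau\rfloor=\sigma$.

Finally, suppose $\nu=\tau$. Then $I$ is normal by Lemma 2. Integrality follows by the standard Hoffman–Edmonds–Giles argument [S, §22.1]: for $u\in V$ and large integers $m$,
$$u_i=\tau(ma_u+e_i)-\tau(ma_u)\in\mathbb Z.\qquad∎$$

### The $a$-invariant

Like [GRV], we use the Danilov–Stanley theorem [BH, Theorem 6.3.5]. It says that the canonical module of a positively graded normal affine semigroup ring is spanned by the semigroup elements in the relative interior of its cone. The $a$-invariant is therefore minus the least degree of such an element.

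**Theorem 6** ([GRV, Theorem 5.1]). *Let $I$ have height $g\ge2$ and be generated in degree $d\ge2$. Suppose that $\operatorname{gr}_I(R)$ is reduced. Grade $R[It]$ by $\deg x^at^b=|a|-(d-1)b$, and put $\delta=n-(d-1)(g-1)$. Then the $a$-invariant of $R[It]$ is at least $-\delta$, with equality if $I$ is unmixed.*

*Proof.* By Theorem 5, $R[It]$ is normal, $Q$ is integral and $\tau=\sigma$. By (5), the interior lattice points of $D$ are those with $a\ge\mathbf 1$ and $1\le b\le\tau(a)-1$. One of them is $(\mathbf 1,g-1)$, which has degree $\delta$.

Suppose $I$ is unmixed, and let $(\mathbf 1+c,b)$ be any interior lattice point. The minimum in (1) gives $\tau(\mathbf 1+c)=g+\tau(c)$, and the maximum gives $|c|\ge d\,\tau(c)$. So the degree of this point is at least
$$n+|c|-(d-1)\bigl(g-1+\tau(c)\bigr)\ \ge\ \delta.\qquad∎$$

## 5. The number $n-g$ cannot be lowered

In twelve variables, let
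$$I=(x_1x_2x_5,\ x_1x_3x_4,\ x_2x_3x_6,\ x_4x_5x_6)+(x_1z_1,\dots,x_6z_6).$$
The four triples form the clutter $\mathcal Q_6$, whose covering polyhedron is well known to be integral [C, Chapter 1]. Every minimal cover of $I$ contains exactly one of $x_i,z_i$ for each $i$. So $I$ is unmixed with $g=6$, and $n-g=6$.

*The polyhedron $Q$ is integral.* A vertex $(u,w)$ is coordinatewise minimal in $Q$, by the midpoint argument of Lemma 2. Hence $u\le\mathbf 1$ and $w=\mathbf 1-u$. The vector $u$ dominates a convex combination of indicator vectors of covers of $\mathcal Q_6$. Supersets of covers are covers, so raising one coordinate at a time shows that $u$ is itself such a combination. Thus the vertex $(u,\mathbf 1-u)$ is a convex combination of integral points of $Q$, and so it is integral.

*The ring $\operatorname{gr}_I(R)$ is not reduced.* Any two of the triples meet, so $x_1\cdots x_6\in I\setminus I^2$. The square of this monomial is the product of the four cubics and lies in $I^4$.

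*Every restriction to five variables is normal.* Such a restriction omits some $x_i$. It therefore retains at most two triples, and two triples share exactly one variable. Its variable–edge incidence graph is then a forest, so its incidence matrix is totally unimodular. Hence $\nu=\tau$ on vectors supported in these five variables [S, Chapter 19], and Lemma 2 applies.

So Theorem 1 becomes false if $n-g$ is replaced by $n-g-1$.
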